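\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\tga}{\widetilde{\alpha}}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bPs}{\mathbf{P}_{\sigma}}
\newcommand{\bEs}{\mathbf{E}_{\sigma}}
\newcommand{\bPt}{\mathbf{P}_{\tau}}
\newcommand{\bEt}{\mathbf{E}_{\tau}}

\title{Pinning on a quenched renewal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

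\begin{document}

\begin{abstract}
We consider a renewal $\tau$ that earns a reward $\gb$ at each visit to a
quenched renewal $\gs$. The two gap distributions decay with exponents
$1+\ga$ and $1+\tga$, where $\ga\ge0$ and $\tga>0$. Alexander and Berger
proved that the quenched and annealed models have the same critical point
and critical exponent when $\ga+\tga\ge1$, and different critical points
when $\ga+\frac32\tga<1$. We give a short proof of their theorem, under the
same hypotheses. The first regime follows from one inequality between the
free energy and the tail of a finite-volume partition function. For the
second, we delete a small random fraction of the points of $\gs$. This
lowers the mean size of $\tau\cap\gs$ at first order, while the cost of the
change of measure is of second order. The proof uses no coarse-graining, no
large deviation principle and no conditioned law of $\gs$.
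\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The model of pinning on a quenched renewal was introduced by Alexander and
Berger \cite{AB}. Their main theorem compares its critical point with that
of the annealed model, and the purpose of this paper is to simplify the
proof. We borrow tools from two older models.

\subsubsection*{Pinning with independent rewards}
Here a renewal collects i.i.d.\ rewards placed at the integers; see
\cite{G}. If its tail exponent exceeds $1/2$, any amount of disorder moves
the critical point \cite{AZ09,DGLT}. The proof of Derrida, Giacomin, Lacoin
and Toninelli \cite{DGLT} rests on a finite-volume criterion for fractional
moments. If the tail exponent is $0$, the critical point does not move
\cite{AZ10}. A standard way to prove localization in such models is to send
the polymer to rare favorable stretches of the environment \cite{BG,GT}.

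\subsubsection*{Pinning one walk on another}
Here a random walk is rewarded when it meets a second, quenched, walk.
Birkner and Sun \cite{BS} adapted the method of \cite{DGLT} to this model.
In continuous time, their change of measure raises the jump rate of the
quenched walk. More recently, Berger and Lacoin \cite{BL1,BL2} determined
when disorder is relevant for continuous-time stable walks with a monotone
jump kernel, including the marginal case. They obtain the shift of the
critical point by coarse-graining and a study of the size-biased
environment, as is done in \cite{AB}.

\subsection{The quenched model}
Let $\tau$ and $\gs$ be independent renewal processes with
$\tau_0=\gs_0=0$, whose gaps take values in $\{1,2,\dots\}$. We assume
throughout that
\begin{equation}\label{eq:hyp}
 \bPt(\tau_1=x)=\varphi(x)\,x^{-(1+\ga)},\qquad
 p(x):=\bPs(\gs_1=x)=\widetilde\varphi(x)\,x^{-(1+\tga)},
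\end{equation}
with $\ga\ge0$, $\tga>0$ and $\varphi,\widetilde\varphi$ slowly varying.
Finitely many of these probabilities may vanish. We fix an integer $K\ge2$
such that both are positive for all $x\ge K$.

For $\gb>0$, the constrained and free partition functions are
\[
 Z_N:=\bEt\Big[e^{\gb\sum_{n=1}^N\ind_{\{\gs_n\in\tau\}}}\,
 \ind_{\{\gs_N\in\tau\}}\Big],\qquad
 Y_N:=\bEt\Big[e^{\gb\sum_{n=1}^N\ind_{\{\gs_n\in\tau\}}}\Big].
\]
The quenched free energy and critical point are
\[
 \mF(\gb):=\lim_{N\to\infty}\frac1N\log Z_N\quad\text{($\bPs$-a.s.)},\qquad
 \gb_c:=\inf\{\gb>0:\mF(\gb)>0\}.
\]

\subsection{The probability of a contact}
Let $u(x):=\bPt(x\in\tau)$. Under \eqref{eq:hyp}, as $x\to\infty$,
\[
 u(x)\sim
 \begin{cases}
  \bPt(\tau_1=x)\,\bPt(\tau_1>x)^{-2} & \text{if }\ga=0,\\
  \frac{\ga\sin(\pi\ga)}{\pi}\,\varphi(x)^{-1}x^{\ga-1} & \text{if }0<\ga<1,\\
  \bEt[\tau_1\wedge x]^{-1} & \text{if }\ga\ge1.
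 \end{cases}
\]
These are the renewal theorems of Nagaev \cite{N}, Doney \cite[Thm.~B]{D}
and Erickson \cite{E}; when $\bEt[\tau_1]<\infty$, the last line is the
classical renewal theorem. The tail in the first line and the truncated mean
in the last line are slowly varying. Hence
\begin{equation}\label{eq:u}
 u(x)=x^{-(1-\ga\wedge1)+o(1)},
\end{equation}
which is all we use from these results. Set
\[
 k(n):=\bEs[u(\gs_n)],\qquad
 \rho:=\frac{1-\ga\wedge1}{\tga\wedge1},\qquad \ga^*:=\rho-1 .
\]
Then $\rho\le1$ is equivalent to $\ga+\tga\ge1$, and $\rho>3/2$ is
equivalent to $\ga+\frac32\tga<1$.

\begin{lemma}\label{lem:contact}
{\rm(i)} For every $r>\rho$ there are $B,s>0$ such that the random walk
$S_n:=B\sum_{i=1}^n(\gs_i-\gs_{i-1})^s$ satisfies $\mu:=\bEs[S_1]<\infty$ and
\begin{equation}\label{eq:jump}
 u(\gs_j-\gs_i)\ge(S_j-S_i)^{-r}\qquad\text{whenever } j-i\ge K .
\end{equation}

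{\rm(ii)} As $n\to\infty$, $k(n)=n^{-\rho+o(1)}$.
\end{lemma}

\subsection{The annealed model}
Define
\[
 \mF^{\ann}(\gb):=\lim_{N\to\infty}\frac1N\log\bEs[Z_N],\qquad
 \gb_c^{\ann}:=\inf\{\gb>0:\mF^{\ann}(\gb)>0\},
\]
and, for $\gl\ge0$,
\[
 z:=e^\gb-1,\qquad g(\gl):=\sum_{n\ge1}k(n)e^{-\gl n},\qquad
 G:=g(0)\in(0,\infty].
\]
Thus $G$ is the mean number of nonzero points of $\tau\cap\gs$. We write
$z_c:=1/G$.

\begin{proposition}\label{prop:ann}
The limits $\mF$ and $\mF^{\ann}$ exist, and are non-random and
non-decreasing. For every $\theta\in(0,1]$,
\begin{equation}\label{eq:moment}
 0\le\mF(\gb)\le\limsup_{N\to\infty}\frac1{\theta N}\log\bEs[Z_N^\theta];
\end{equation}
in particular $\mF\le\mF^{\ann}$. Moreover $e^{\gb_c^{\ann}}-1=z_c$, and
\begin{equation}\label{eq:Fann}
 g\big(\mF^{\ann}(\gb)\big)=1/z\qquad\text{for }\gb>\gb_c^{\ann}.
\end{equation}
\end{proposition}

Lemma \ref{lem:contact}(ii) and Proposition \ref{prop:ann} are known, and
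sharper statements can be found in \cite{AB}. The versions above have
elementary proofs, which we give in Appendix \ref{app}.

\section{Main result}

\subsection{Statement and comments}

\begin{theorem}[Alexander and Berger {\cite[Thm.~2.1]{AB}}]\label{thm:main}
Under \eqref{eq:hyp},
\begin{align}
 \gb_c&=\gb_c^{\ann}\qquad\text{if }\ga^*\le0,\label{eq:main1}\\
 \gb_c&>\gb_c^{\ann}\qquad\text{if }\ga^*>1/2.\label{eq:main2}
\end{align}
Furthermore, with the convention $1/0=+\infty$,
\begin{equation}\label{eq:main3}
 \lim_{\gb\downarrow\gb_c}\frac{\log\mF(\gb)}{\log(\gb-\gb_c)}
 =\frac1{|\ga^*|}\qquad\text{if }\ga^*\le0 .
\end{equation}
\end{theorem}

We comment on what is borrowed and what is changed in the proof.

\smallskip
{\bf 1.} Like \cite{AB}, we prove \eqref{eq:main1} by a rare-stretch
strategy. In \cite{AB} the favorable stretches are selected by splitting a
large deviation cost between $\gs$ and $\tau$, and a separate estimate
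controls the distance between them. Here a stretch is favorable when its
partition function exceeds an arbitrary level $t$, and all the jumps between
stretches are bounded at once by the arithmetic-geometric mean inequality.
The resulting estimate also gives the lower bound on $\mF$ in
\eqref{eq:main3}, where we use Jensen's inequality as in \cite{AB}.

\smallskip
{\bf 2.} The main simplification concerns \eqref{eq:main2}. The change of
measure in \cite{AB} is built from a count of the large gaps of $\gs$. That
count must be studied conditionally on prescribed contacts, with corrections
because $u$ need not be monotone. We instead thin $\gs$ at random, and the
effect on $G$ is given by the identity \eqref{eq:Gprime}. Thinning can be
seen as a discrete counterpart of the change of jump rate in \cite{BS}.

\smallskip
{\bf 3.} In place of coarse-graining we use the criterion of \cite{DGLT},
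reproved in Lemma \ref{lem:crit}, and we average it over the size of the box.
Such averaging is familiar for finite-volume criteria in spin systems and
percolation; see for instance \cite{S,H}. It leaves only the free partition
function to be estimated, and only at $\gb_c^{\ann}$. We therefore need no
renewal theorem for the kernel $k$, and all $\ga^*>1/2$ are treated together.

\smallskip
{\bf 4.} We do not address the range $0<\ga^*\le1/2$, which Theorem
\ref{thm:main} leaves open, nor the examples and the variants of the model
studied in \cite{AB}.

\subsection{Organization of the proof}
Section \ref{sec:first} proves \eqref{eq:main1} and \eqref{eq:main3}, and
Section \ref{sec:second} proves \eqref{eq:main2}. The two sections are
independent. Apart from \eqref{eq:u}, they and the appendix rely only on
textbook facts.

\subsection{Notations}\label{sec:not}
The positive constants $c,C$ may change from line to line. They depend only
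on the two gap laws and on the auxiliary exponents $r,r',\eta,\theta$.

We use the same expansion as \cite{AB,BS}. Let $W_0:=1$ and, for $N\ge1$,
\begin{equation}\label{eq:W}
 W_N:=\sum_{m\ge1}\ \sum_{0=n_0<n_1<\dots<n_m=N}\
 \prod_{i=1}^m z\,u(\gs_{n_i}-\gs_{n_{i-1}}).
\end{equation}
The Boltzmann weight equals $\prod_{n=1}^N(1+z\ind_{\{\gs_n\in\tau\}})$.
Expanding this product and using the renewal property of $\tau$ gives, for
$N\ge1$,
\begin{equation}\label{eq:WZY}
 W_N=\frac z{1+z}\,Z_N,\qquad Y_N=\sum_{j=0}^NW_j .
\end{equation}
The factors in each product of \eqref{eq:W} are independent, so for
$\gl\ge0$
\begin{equation}\label{eq:gen}
 \sum_{N\ge0}e^{-\gl N}\,\bEs[W_N]=\sum_{m\ge0}\big(z\,g(\gl)\big)^m .
\end{equation}
The identities \eqref{eq:WZY} and \eqref{eq:gen} hold for any gap law of
$\gs$.

For $i\le j$, let $Z_{i,j},Y_{i,j},W_{i,j}$ denote $Z_{j-i},Y_{j-i},W_{j-i}$
computed in the environment $(\gs_{i+n}-\gs_i)_{n\ge0}$. They depend only on
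the gaps of $\gs$ numbered $i+1,\dots,j$. For $i\le j\le n$ we have
\begin{equation}\label{eq:super}
 Z_{i,n}\ge Z_{i,j}Z_{j,n},\qquad Z_{i,j}\ge u(\gs_j-\gs_i),
\end{equation}
the first by forcing a contact at $\gs_j$, and the second because $\gb>0$.

\section{Rare stretches and a tail bound: proof of the first part of
Theorem \ref{thm:main}}\label{sec:first}

\subsection{Sketch of the proof}
Suppose that a block of $\ell$ gaps has partition function at least $t$ with
probability $q$. Reaching the next such block costs a factor of about
$q^{\rho}$, up to powers of $\ell$. So if $\mF(\gb)=0$, the tail of $Y_\ell$
is at most about $t^{-1/\rho}$. For $\rho\le1$, this prevents $\bEs[Y_\ell]$
from growing exponentially.

\subsection{A lower bound on the free energy}

\begin{proposition}\label{prop:lower}
Let $r>\rho$. For all $\gb>0$, all integers $\ell\ge K$ and all $t>0$ such
that $q:=\bPs(Y_\ell\ge t)>0$,
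\begin{equation}\label{eq:lower}
 \mF(\gb)\ge\frac q{2\ell}\,\log\Big(\frac{t\,q^r}{C\,\ell^{1+r}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $S$ and $\mu$ from Lemma \ref{lem:contact}(i), and let $N\ge\ell$. Call
$a\in\{\ell,3\ell,5\ell,\dots\}$ \emph{good} if $Y_{a,a+\ell}\ge t$. These
events are independent and have probability $q$. Let $a_1<\dots<a_J$ be the
good indices not exceeding $N-2\ell$. By \eqref{eq:WZY},
$Y_{a,a+\ell}\le\sum_{b=a}^{a+\ell}Z_{a,b}$, so we can choose
$b_i\in[a_i,a_i+\ell]$ with $Z_{a_i,b_i}\ge t/(2\ell)$.

Put $b_0:=0$ and $a_{J+1}:=N$. Then $a_{i+1}-b_i\ge\ell\ge K$ for
$0\le i\le J$, and \eqref{eq:super} and \eqref{eq:jump} give
\[
 Z_N\ge\Big(\frac t{2\ell}\Big)^J\prod_{i=0}^J(S_{a_{i+1}}-S_{b_i})^{-r}
 \ge\Big(\frac t{2\ell}\Big)^J\Big(\frac{S_N}{J+1}\Big)^{-r(J+1)}.
\]
The last step is the arithmetic-geometric mean inequality, applied to $J+1$
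numbers whose sum is at most $S_N$. By the law of large numbers,
$J/N\to q/(2\ell)$ and $S_N/N\to\mu$ almost surely. Taking logarithms and
dividing by $N$, we obtain \eqref{eq:lower} with $C=2^{1+r}\mu^r$.
\end{proof}

\subsection{The critical point: proof of \eqref{eq:main1}}
Assume $\rho\le1$. Since $\mF\le\mF^{\ann}$, it suffices to show that
$\mF(\gb)=0$ implies $\mF^{\ann}(\gb)=0$. Let $\mF(\gb)=0$ and fix $r>1$. The
logarithm in \eqref{eq:lower} cannot be positive, so
\[
 \bPs(Y_\ell\ge t)\le C\ell^2\,t^{-1/r}\qquad
 \text{for all }t>0,\ \ell\ge K .
\]
As $Z_\ell\le Y_\ell\le e^{\gb\ell}$, it follows that
\[
 \bEs[Z_\ell]\le\int_0^{e^{\gb\ell}}\bPs(Y_\ell\ge t)\,\mathrm dt
 \le C\ell^2e^{(1-1/r)\gb\ell}.
\]
Hence $\mF^{\ann}(\gb)\le(1-1/r)\gb$, and we let $r\downarrow1$. \qed

\subsection{The critical exponent: proof of \eqref{eq:main3}}
Assume $\rho\le1$, so that $|\ga^*|=1-\rho$ and $\gb_c=\gb_c^{\ann}$.

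\smallskip
{\bf Step 1: upper bound on $\mF$.} For $\gb>\gb_c$ let
$\gl:=\mF^{\ann}(\gb)>0$. By \eqref{eq:Fann}, $\gl\to0$ as
$\gb\downarrow\gb_c$. Fix $\eta>0$. For small $\gl$, Lemma
\ref{lem:contact}(ii) gives
\[
 g(\gl/2)\le C\gl^{\rho-1-\eta},\qquad
 g(\gl/2)-g(\gl)\ge c\sum_{1/\gl\le n\le2/\gl}k(n)\ge c\,\gl^{\rho-1+\eta}.
\]
Therefore
\[
 z-z_c=\frac1{g(\gl)}-\frac1G\ge\frac1{g(\gl)}-\frac1{g(\gl/2)}
 \ge\frac{g(\gl/2)-g(\gl)}{g(\gl/2)^2}\ge c\,\gl^{1-\rho+3\eta}.
\]
So $0<\mF(\gb)\le\gl\le C(\gb-\gb_c)^{1/(1-\rho+3\eta)}$ for $\gb$ close to
$\gb_c$. Letting $\eta\downarrow0$, the lower limit of the ratio in
\eqref{eq:main3} is at least $1/(1-\rho)$. This settles the case $\rho=1$.

\smallskip
{\bf Step 2: lower bound on $\mF$.} Now let $\rho<1$. Then $G=\infty$ by
Lemma \ref{lem:contact}(ii), so $\gb_c=0$. Fix $\rho<r<r'<1$, take $S$ and
$\mu$ from Lemma \ref{lem:contact}(i), and set
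$\ell:=\lceil\gb^{-1/(1-r')}\rceil$. For small $\gb$ we have $\ell\ge2K$.
Jensen's inequality, and \eqref{eq:jump} for the indices $n\ge\ell/2$, give
\[
 \log Y_\ell\ge\gb\sum_{n=1}^\ell u(\gs_n)\ge\tfrac12\,\gb\ell\,S_\ell^{-r}
 \ge\tfrac12\,\ell^{r'}S_\ell^{-r}.
\]
By Markov's inequality, $S_\ell\le2\mu\ell$ with probability at least $1/2$.
We may thus apply Proposition \ref{prop:lower} with $t=\exp(c\ell^{r'-r})$ and
$q\ge1/2$. For small $\gb$ the logarithm in \eqref{eq:lower} exceeds $1$, and
\[
 \mF(\gb)\ge\frac1{4\ell}\ge c\,\gb^{1/(1-r')}.
\]
Since $r'$ can be taken arbitrarily close to $\rho$, the upper limit of the
ratio in \eqref{eq:main3} is at most $1/(1-\rho)$. \qed

\section{Fractional moments and thinning: proof of the second part of
Theorem \ref{thm:main}}\label{sec:second}

In this section $\rho>3/2$, so $G<\infty$ and $z_c>0$. Fix $r$ with
$3/2<r<\rho\wedge2$, and then $\theta\in(0,1)$ with
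\begin{equation}\label{eq:theta}
 \theta\,(r+\tfrac12)>2 .
\end{equation}
Note that $1<r\theta<2$, and that $k(n)\le Cn^{-r}$ by Lemma
\ref{lem:contact}(ii).

\subsection{A finite-volume criterion}
Let $A_j:=\bEs[W_j^\theta]$, which depends on $z$, and for $\ell\ge1$ let
\[
 R_\ell(z):=z^\theta\sum_{j=0}^{\ell-1}A_j\sum_{n\ge\ell}k(n-j)^\theta .
\]

\begin{lemma}\label{lem:crit}
If $R_\ell(z_c)<1$ for some $\ell\ge1$, then $\gb_c>\gb_c^{\ann}$.
\end{lemma}

\begin{proof}
Each $W_j$ is a polynomial in $z$ of degree at most $j$, with non-negative
coefficients. Hence $R_\ell(z)\le(z/z_c)^{\theta\ell}R_\ell(z_c)$ for
$z\ge z_c$, and we can fix $z>z_c$ with $R_\ell(z)\le1$.

For $N\ge\ell$, split \eqref{eq:W} according to the last point $j<\ell$ and
the first point $n\ge\ell$ of the sequence $(n_i)$:
\[
 W_N=\sum_{j=0}^{\ell-1}\sum_{n=\ell}^N W_j\cdot z\,u(\gs_n-\gs_j)\cdot W_{n,N}.
\]
The three factors are independent. We use the subadditivity of
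$x\mapsto x^\theta$, and Jensen's inequality in the form
$\bEs[u(\gs_m)^\theta]\le k(m)^\theta$, to get
\[
 A_N\le\sum_{j=0}^{\ell-1}\sum_{n=\ell}^N A_j\,z^\theta k(n-j)^\theta A_{N-n}
 \le R_\ell(z)\max_{m<N}A_m\le\max_{m<N}A_m .
\]
So $(A_N)$ is bounded. By \eqref{eq:WZY} and \eqref{eq:moment}, $\mF$
vanishes at $\gb=\log(1+z)>\gb_c^{\ann}$.
\end{proof}

\subsection{Averaging the criterion: proof of \eqref{eq:main2}}
We need one estimate on the partition function, proved in Section
\ref{sec:thin}.

\begin{lemma}\label{lem:thin}
At $z=z_c$, we have $\bEs[Y_L^\theta]\le CL^{\theta/2}$ for all $L\ge4$.
\end{lemma}

Take $z=z_c$ and sum $R_\ell$ over $1\le\ell\le L$. A pair $(j,n)$ with
$n-j=m$ contributes only when $j<\ell\le n$, hence for at most $m\wedge L$
values of $\ell$. Thus
\[
 \sum_{\ell=1}^LR_\ell(z_c)\le z_c^\theta\,\Big(\sum_{j<L}A_j\Big)
 \Big(\sum_{m\ge1}(m\wedge L)\,k(m)^\theta\Big).
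\]
The last sum is at most $CL^{2-r\theta}$, because $1<r\theta<2$. By
concavity and \eqref{eq:WZY},
$\sum_{j<L}W_j^\theta\le L^{1-\theta}Y_L^\theta$, so Lemma \ref{lem:thin}
gives $\sum_{j<L}A_j\le CL^{1-\theta/2}$. Altogether,
\[
 \min_{1\le\ell\le L}R_\ell(z_c)\le\frac1L\sum_{\ell=1}^LR_\ell(z_c)
 \le CL^{2-\theta(r+1/2)} .
\]
By \eqref{eq:theta} this is less than $1$ for large $L$, and Lemma
\ref{lem:crit} gives \eqref{eq:main2}. \qed

\subsection{Proof of Lemma \ref{lem:thin}: thinning the environment}
\label{sec:thin}
Set $\gep:=L^{-1/2}\le1/2$. Let $T$ be a renewal with $T_0=0$, independent of
$\gs$, whose gaps equal $1$ with probability $1-\gep$ and $K$ with
probability $\gep$. We write $\bP$ for the joint law of $(\gs,T)$. The thinned
environment $\gs'_n:=\gs_{T_n}$ is a renewal with gap law
\[
 p'=(1-\gep)\,p+\gep\,p^{*K},
\]
where $p^{*K}$ is the law of $\gs_K$. (We merge $K$ gaps, rather than two, so
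that $p'$ is absolutely continuous with respect to $p$.)

\smallskip
{\bf Step 1: the gain.} Let $\pi_m:=\bP(m\in T)$. For $1\le m<K$ we have
$\pi_m=(1-\gep)^m$. Next, $\pi_K=(1-\gep)^K+\gep\le1-\gep+\gep^2$. For $m>K$
we have $\pi_m=(1-\gep)\pi_{m-1}+\gep\,\pi_{m-K}$. By induction,
$\pi_m\le1-\gep/2$ for all $m\ge1$. The analogue of $G$ for $\gs'$ is
therefore
\begin{equation}\label{eq:Gprime}
 G':=\sum_{n\ge1}\bE[u(\gs_{T_n})]=\sum_{m\ge1}\pi_m\,k(m)\le(1-\gep/2)\,G .
\end{equation}
Apply \eqref{eq:WZY}, and \eqref{eq:gen} with $\gl=0$, to the environment
$\gs'$. Since $z_cG=1$,
\begin{equation}\label{eq:gain}
 \bE[Y_L(\gs')]\le\sum_{m\ge0}(z_cG')^m\le\frac2\gep=2\sqrt L .
\end{equation}

\smallskip
{\bf Step 2: the cost.} If $K$ gaps sum to $x$, one of them is at least $x/K$.
Hence, for $x\ge K$,
\[
 p^{*K}(x)\le K\sum_{x/K\le y\le x}p(y)\,p^{*(K-1)}(x-y)
 \le K\max_{x/K\le y\le x}p(y)\le C\,p(x).
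\]
The last inequality holds for large $x$ by the uniform convergence theorem
for slowly varying functions \cite[Thm.~1.2.1]{BGT}, and for the remaining
$x\ge K$ because $p(x)>0$. For $x<K$ we have $p^{*K}(x)=0$. So the function
$h:=p^{*K}/p-1$, defined on the support of $p$, satisfies $-1\le h\le C$ and
$\bEs[h(\gs_1)]=0$. The law of the first $L$ gaps of $\gs'$ has density
\[
 D:=\prod_{i=1}^L\big(1+\gep\,h(\gs_i-\gs_{i-1})\big)
\]
with respect to the law of the first $L$ gaps of $\gs$. Let
$\kappa:=\theta/(1-\theta)$. By Taylor's formula,
$(1+y)^{-\kappa}\le1-\kappa y+Cy^2$ for $y\ge-1/2$. Consequently
\begin{equation}\label{eq:cost}
 \bEs[D^{-\kappa}]\le(1+C\gep^2)^L\le e^C .
\end{equation}

\smallskip
{\bf Step 3: conclusion.} Since $Y_L$ depends only on the first $L$ gaps,
$\bEs[DY_L]=\bE[Y_L(\gs')]$. H\"older's inequality, \eqref{eq:gain} and
\eqref{eq:cost} give
\[
 \bEs[Y_L^\theta]=\bEs\big[(DY_L)^\theta D^{-\theta}\big]
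 \le\bEs[DY_L]^\theta\ \bEs[D^{-\kappa}]^{1-\theta}\le CL^{\theta/2},
\]
as claimed. \qed

\appendix

\section{Elementary estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:contact}}
Write $\gamma:=\tga\wedge1$, so that \eqref{eq:u} reads
$u(x)=x^{-\rho\gamma+o(1)}$.

(i) Choose $s\in(0,\gamma)$ with $rs>\rho\gamma$. Then $\bEs[\gs_1^s]<\infty$
because $s<\tga$. By \eqref{eq:u}, and since $u(x)>0$ for $x\ge K$, there is
$B>0$ such that $u(x)\ge(Bx^s)^{-r}$ for all $x\ge K$. If $j-i\ge K$ then
$\gs_j-\gs_i\ge K$. Also $B(\gs_j-\gs_i)^s\le S_j-S_i$ because $s<1$. This
proves \eqref{eq:jump}.

(ii) For any $r>\rho$ and $n\ge K$, part (i) and Jensen's inequality give
$k(n)\ge\bEs[S_n^{-r}]\ge(\mu n)^{-r}$. For the upper bound, fix
$0<v<1/\gamma$ and write
\[
 k(n)\le\bPs(\gs_n\le n^v)+\sup_{x>n^v}u(x).
\]
The supremum is at most $n^{-\rho\gamma v+o(1)}$, by \eqref{eq:u} and
$u\le1$. If $\tga\ge1$, the probability vanishes for $n\ge2$, since
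$\gs_n\ge n>n^v$. If $\tga<1$, it is at most
\[
 \bPs(\gs_1\le n^v)^n\le\exp\big(-n\,\bPs(\gs_1>n^v)\big)
 =\exp\big(-n^{1-\gamma v+o(1)}\big),
\]
which decays faster than any power of $n$. Now let $v\uparrow1/\gamma$. \qed

\subsection{Proof of Proposition \ref{prop:ann}}
Fix $r>\rho$. By \eqref{eq:super} and \eqref{eq:jump},
\begin{equation}\label{eq:apriori}
 (S_j-S_i)^{-r}\le Z_{i,j}\le e^{\gb(j-i)}\qquad\text{for }j-i\ge K .
\end{equation}
Along multiples of $K$, the array $\log Z_{i,j}$ is therefore integrable and
superadditive. By Kingman's theorem \cite{K}, $N^{-1}\log Z_N$ converges
almost surely to a constant along these multiples. For general $N$, choose
multiples $N_-<N<N_+$ of $K$ whose distances to $N$ lie in $[K,2K]$. Then
\eqref{eq:super} and \eqref{eq:apriori} give
$Z_{N_-}S_{N_+}^{-r}\le Z_N\le Z_{N_+}S_{N_+}^{r}$. Since $S_N/N\to\mu$, the
full limit $\mF(\gb)$ exists, and it is non-negative by \eqref{eq:apriori}.
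The sequence $\bEs[Z_N]$ is supermultiplicative and positive for $N\ge K$, so
$\mF^{\ann}(\gb)$ exists by Fekete's lemma. Both limits inherit monotonicity
in $\gb$ from $Z_N$.

By Markov's inequality and the Borel--Cantelli lemma, almost surely
$Z_N^\theta\le N^2\,\bEs[Z_N^\theta]$ for all large $N$. This gives
\eqref{eq:moment}.

Finally, by \eqref{eq:WZY}, the left side of \eqref{eq:gen} is finite for
$\gl>\mF^{\ann}(\gb)$ and infinite for $\gl<\mF^{\ann}(\gb)$. The right side
is finite exactly when $z\,g(\gl)<1$. On $(0,\infty)$ the function $g$ is
finite, continuous and strictly decreasing, with limits $G$ at $0$ and $0$ at
infinity. So $\mF^{\ann}(\gb)=0$ if $z\le z_c$, and for $z>z_c$ it is the
unique positive solution of $g(\gl)=1/z$. \qed

\end{document}
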